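\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
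\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title[Contact fundamental forms of nilpotent orbits]{Contact fundamental forms of nilpotent orbits \\ and the strict prolongation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang proved that the contact fundamental forms of the projectivized minimal nilpotent orbit of a non-symplectic simple Lie algebra have the strict prolongation property. We decide this property for every nilpotent orbit of every semisimple Lie algebra. In a simple Lie algebra it holds for all orbits except the minimal orbit in symplectic type and the orbits of height two and rank at least three. For the latter, the prolongation exceeds the fundamental forms by exactly one cubic, the trace cubic of a Jordan algebra. This cubic is obstructed: on every orbit of a simple Lie algebra other than the minimal symplectic one, linear forms are characterized by their contact $2$-jets. We also show that the third contact fundamental form of such an orbit is nonzero exactly when the orbit meets an embedded contact hyperplane of the adjoint variety.
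\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\C$, and $\BP V$ denotes the space of lines in a vector space $V$. Contact manifolds have dimension at least three.

\medskip
By a theorem of Landsberg and Manivel \cite[Theorem 3.1]{LM}, the higher fundamental forms of a minimally embedded irreducible Hermitian symmetric space are as large as the second one allows: they are its prolongations. Fu and Hwang \cite{FH} introduced fundamental forms adapted to a contact structure and found the same behavior on adjoint varieties. We begin with their definitions, written in coordinates.

\begin{definition}\label{d.CF}
Let $M\subset\BP^N$ be a submanifold with a contact structure $H\subset TM$, and let $\sL$ be its hyperplane bundle. For $z\in M$, let $\fn=\fn_1\oplus\fn_2=H_z\oplus T_zM/H_z$ be the associated Heisenberg algebra. A Darboux chart identifies a neighborhood of $z$ with a neighborhood of the identity in the Heisenberg group of $\fn$, with its left-invariant contact structure. The polynomial functions on this group form the graded dual $U(\fn)^*=\oplus_kU_k(\fn)^*$ of the enveloping algebra, where the coordinates on $\fn_j$ have degree $j$. Write $\sX_v$ for the right-invariant vector field defined by $v\in\fn$.
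\begin{itemize}
\item[(i)] Trivialize $\sL$ near $z$. The lowest-degree terms of the Taylor series at $z$ of the linear forms on $\BP^N$ span a graded subspace $S_z=\oplus_kS_z^k$ of $U(\fn)^*$, the {\em system of contact fundamental forms}.
\item[(ii)] Its {\em prolongation} $\tS_z$ is defined by $\tS^k_z=S^k_z$ for $k\le2$ and
$$\tS_z^{k+1}=\{F\in U_{k+1}(\fn)^*\mid \sX_vF\in\tS_z^{k+1-j}\mbox{ for all } j \mbox{ and all } v\in\fn_j\}$$
for $k\ge2$. We say that $S_z$ has the {\em strict prolongation property} if $S_z=\tS_z$.
\end{itemize}
\end{definition}

Let $\sO$ be a nonzero nilpotent orbit in a simple Lie algebra $\fg\ne\mathfrak{sl}_2$. Then $M=\BP\sO\subset\BP\fg$ is a homogeneous contact manifold \cite[Section 2]{Be}. It is closed only for the minimal orbit, and is then called the {\em adjoint variety}. The result of Fu and Hwang \cite[Theorem 1.8, Remark 6.11]{FH} concerns this orbit.

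\begin{theorem}[Fu--Hwang]\label{t.FH}
The contact fundamental forms of the adjoint variety of $\fg$ have the strict prolongation property if and only if $\fg$ is not symplectic.
\end{theorem}

Our aim is to extend Theorem \ref{t.FH} to all nilpotent orbits. The {\em height} of $\sO$, or of $e\in\sO$, is the largest $d$ with $(\ad e)^d\ne0$. It is at least two. An orbit of height two determines a simple Jordan algebra $J$ (see Section \ref{s.two}), and we call the rank of $J$ the {\em rank} of the orbit. Rank one corresponds to the minimal orbit.

\begin{theorem}\label{t.main}
Let $\sO$ be any nonzero nilpotent orbit in a simple Lie algebra $\fg\neq\mathfrak{sl}_2$, and let $z\in\BP\sO$. Then $S_z$ has the strict prolongation property, with exactly the following exceptions.
\begin{itemize}
\item[(i)] $\fg$ is symplectic and $\sO$ is minimal. Then $\tS_z=U(\fn)^*$.
\item[(ii)] $\sO$ has height two and rank $r\ge3$. Then $\tS_z=S_z\oplus\C\Theta$, where $\Theta$ is the cubic $\tr(a^3)$ on the traceless part of $J$, which is a quotient of $H_z$.
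\end{itemize}
\end{theorem}

By the known list of orbits of height two (see \cite{Pa}, \cite{St}), the orbits in (ii) are those of Jordan type $(2^r,1^s)$ in $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$, those of type $(2^{2r},1^s)$ in $\mathfrak{so}_n$, always with $r\ge3$, and the orbit $(3A_1)''$ in $E_7$. Thus every orbit of $G_2$, $F_4$, $E_6$ and $E_8$ has the property. Our proofs do not use the classification of nilpotent orbits.

We also determine the higher forms. For a point $[x]$ of the adjoint variety, let $x^\perp$ be the orthogonal of $x$ for the Killing form. The linear space $\BP[x,x^\perp]\subset\BP\fg$ is the {\em embedded contact hyperplane} at $[x]$, the union of the lines through $[x]$ in contact directions.

\begin{theorem}\label{t.forms}
In Theorem \ref{t.main}, assume that $\sO$ is not minimal. Then $S^k_z=0$ for $k\ge4$, and $S^3_z\ne0$ if and only if $z$ lies on an embedded contact hyperplane of the adjoint variety. In that case the height is $2$, $3$ or $4$, and $\dim S_z^3$ equals $\dim J-1$, $2$ or $1$, respectively.
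\end{theorem}

The contact $2$-jets of linear forms, that is, their Taylor polynomials of weighted degree at most two, define a system of linear differential equations on $M$. The space $\tS_z$ bounds its solutions. The cubic $\Theta$ does not extend to a solution, so that for these equations the exception (ii) disappears.

\begin{theorem}\label{t.jets}
In Theorem \ref{t.main}, exclude only case {\rm (i)}. Let $\sigma$ be a holomorphic section of $\sL$ on a connected open subset of $\BP\sO$. If at each point $\sigma$ has the same contact $2$-jet as some linear form, then $\sigma$ is the restriction of a single linear form.
\end{theorem}

In case (i) every section satisfies the hypothesis, so this exception is necessary. Finally, we treat the remaining semisimple Lie algebras.

\begin{theorem}\label{t.semisimple}
Let $\fg$ be semisimple but not simple. Let $e\in\fg$ be nilpotent, with a nonzero component in each simple ideal. The contact fundamental forms of its projectivized orbit have the strict prolongation property if and only if every component of $e$ has height at least three.
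\end{theorem}

\medskip
In Section \ref{s.prelim} we follow Fu and Hwang in viewing $\tS_z$ as the Tanaka prolongation of the linear isotropy algebra. For the adjoint variety this algebra is reductive, and they conclude by Yamaguchi's theorem \cite{Ya}. For the other orbits it is not reductive, the stabilizer is not parabolic, and that theorem does not apply. We use instead the operator $E$ induced on $H_z$ by the point $z=[e]$ itself, which vanishes only for the minimal orbit. It defines a degenerate quadratic form that the isotropy algebra preserves up to scale. In Section \ref{s.prolong} we adapt to this form the classical computation of the prolongation of the conformal algebra \cite[Chapter I]{Ko}.

Sections \ref{s.three} and \ref{s.two} solve the resulting equations in height at least three and in height two. The four theorems are deduced in Section \ref{s.proofs}. In Section \ref{s.closed} we note that Theorem \ref{t.FH} and the theorem of Landsberg and Manivel extend to all closed orbits; this is a translation of classical representation theory. For contact prolongations of other linear Lie algebras see \cite{HT}, and for lines on nilpotent orbit closures see \cite{Kw}.

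\section{Preliminaries on nilpotent orbits and contact vector fields}\label{s.prelim}

\begin{notation}\label{n.orbit}
Let $\fg\ne\mathfrak{sl}_2$ be semisimple, with adjoint group $G$. Let $e$ be a nilpotent element with a nonzero component in each simple ideal, and put $z=[e]$ and $M=G\cdot z$. Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $(\,,)$ be the positive multiple of the Killing form with $(e,f)=1$. The eigenvalues of $h$ on any space $Y$ on which it acts are called {\em weights}, and $Y(i)$ is the subspace of weight $i$. The largest weight of $\fg$ is the height $d$.

Let $\fz$ be the centralizer of $e$. It has nonnegative weights and is orthogonal to $h$, and $\fz(0)$ acts semisimply on $\fg$. The map $(\ad e)^i$ is injective on $\fg(-i)$. See \cite[Chapter 3]{CM} for these facts. The isotropy algebra of $z$ is $\fq=\C h\oplus\fz$. By \cite[Remark 2.3]{Be}, the contact hyperplane and its symplectic form are
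$$V:=H_z=e^\perp/\fq,\qquad \omega(u,v)=(e,[u,v]).$$
Thus $\omega$ pairs $V(i)$ with $V(-2-i)$. For $x\in\fq$, let $\bar x$ be the induced endomorphism of $V$, and put $E:=\bar e$. Each $x\in\fz$ gives a symmetric form on $V$,
\begin{equation}\label{eq.q}
q_x(u,v):=\omega(\bar xu,v)=(x,[[e,u],v]).
\end{equation}
If $\fm$ is the orthogonal of $\langle e,h,f\rangle$, then $V=\fm/(\fm\cap\fz)$. Hence an irreducible $\mathfrak{sl}_2$-summand of $\fm$ with highest weight $n$ gives a Jordan block of $E$ of size $n$, with weights $-n,-n+2,\ldots,n-2$.
\end{notation}

Let $\fc=\oplus_{i\ge-2}\fc_i$ be the graded Lie algebra of polynomial contact vector fields on the Heisenberg group. Sending a function to the field with that Hamiltonian gives isomorphisms $\kappa:U_{i+2}(\fn)^*\to\fc_i$. The subalgebra $\fc_-=\fc_{-2}\oplus\fc_{-1}$ consists of the right-invariant fields, and $\kappa(\sX_vF)=[\sX_v,\kappa(F)]$; see \cite[Proposition 2.4, Lemma 2.5]{FH}. In particular, an element of $\fc_i$ with $i\ge0$ that commutes with $\fc_{-1}$ is zero. Put
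$$\fs:=\kappa(S_z),\qquad \fa:=\kappa(\tS_z).$$

\begin{lemma}\label{l.filtration}
The space $\fs$ is a graded subalgebra of $\fc$ containing $\fc_-$. It is the associated graded algebra of a finite filtration $\fg=\ff^{-2}\supset\ff^{-1}\supset\cdots\supset 0$, where
$$\ff^{-1}=e^\perp,\qquad\ff^0=\fq,\qquad\ff^1=\{x\in\fz\mid\bar x=0\}.$$
\end{lemma}

\begin{proof}
The action of $G$ embeds $\fg$ in the Lie algebra of contact vector fields on $M$. We have $TM/H\cong\sL$, and the Hamiltonian of $x\in\fg$ is, up to sign, the linear form $(x,\cdot)$. Let $\ff^i$ consist of the $x$ whose vector field has its Taylor series at $z$ in $\prod_{j\ge i}\fc_j$. Taking leading terms identifies the graded Lie algebra $\oplus_i\ff^i/\ff^{i+1}$ with $\fs$. A field lies in $\ff^{-1}$ when its value at $z$ is in $H_z$, and in $\ff^0$ when that value is zero. This gives $\ff^{-1}$ and $\ff^0$, and then $\fc_-\subset\fs$ by dimension. Since $\fc_0$ acts faithfully on $\fc_{-1}$, the space $\ff^1$ is the kernel of $x\mapsto\bar x$. It lies in $\fz$ because $\fz$ preserves $\omega$ and $h$ does not.
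\end{proof}

From now on we write $\fc_{-1}=V$ and $\fc_{-2}=\C T$, where $T$ is the class of $f$, so that $[u,v]=\omega(u,v)T$. Then
$$\fa_0=\fs_0=\{\bar x\mid x\in\fq\},\qquad \fa_i=\{\phi\in\fc_i\mid[\phi,V]\subset\fa_{i-1}\}\quad(i\ge1).$$
Here the condition $[\phi,T]\in\fa_{i-2}$ is automatic because $T\in[V,V]$. We have $\fs\subset\fa$ and $[\fa_0,\fa_i]\subset\fa_i$, and $\fa_i=0$ implies $\fa_{i+1}=0$. For $A\in\fa_0$, define $\mu(A)$ by $[A,T]=\mu(A)T$. Then $\mu(\bar h)=-2$ and $\mu(\bar x)=0$ for $x\in\fz$, and
\begin{equation}\label{eq.mu}
\omega(Au,v)+\omega(u,Av)=\mu(A)\,\omega(u,v),\qquad [A,E]=-\mu(A)E.
\end{equation}

When $\fg$ is simple, any $x$ in the minimal orbit is a highest root vector for some choice of positive roots. Its coroot $h_\theta$ defines the contact grading $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$. We have $\fg_2=\C x$ and $x^\perp=\fg_{\ge-1}$, and $[x,x^\perp]=\fg_1\oplus\fg_2$ is a Heisenberg algebra.

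\begin{lemma}\label{l.root}
Let $\fg$ be simple and let $x$ lie in the minimal orbit. If $e\in[x,x^\perp]$, then $x\in\ff^1$.
\end{lemma}

\begin{proof}
Clearly $x\in\fz$, and we must show $[x,e^\perp]\subset\fq$. If $e\in\fg_2$, then $[x,e^\perp]=\fg_1\oplus\fg_2\subset\fz$. Otherwise we may assume $e\in\fg_1$, after conjugating by an element of $\exp\fg_1$, which fixes $x$. Then $[x,\fg_{-2}]=\C h_\theta$ and $[x,\fg_{\ge0}]=\C x$ lie in $\fq$. For $u\in\fg_{-1}\cap e^\perp$, the element $[e,u]\in\fg_0$ satisfies $(h_\theta,[e,u])=(e,u)=0$, so it commutes with $x$. Therefore $[e,[x,u]]=0$.
\end{proof}

\section{Prolongations of the isotropy algebra}\label{s.prolong}

\begin{notation}\label{n.phi}
For $\phi\in\fa_1$ and $u\in V$, put
$$\phi_u:=[\phi,u]\in\fa_0,\qquad y=y(\phi):=[\phi,T]\in V,\qquad c(u):=\omega(y,u).$$
The Jacobi identity gives
\begin{equation}\label{eq.phi}
\phi_uv-\phi_vu=\omega(u,v)\,y,\qquad\mu(\phi_u)=c(u).
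\end{equation}
Let $\fb\subset\fa_1$ be the kernel of $\phi\mapsto y(\phi)$. The elements of $\fc_1$ commuting with $T$ have as Hamiltonians the cubic forms on $V$. So the rule $C(u,v,w)=\omega(\phi_uv,w)$ identifies $\fb$ with the space of symmetric trilinear forms $C$ on $V$ such that every $C(u,\cdot,\cdot)$ equals $q_x$ for some $x\in\fz$. Finally, put $\beta(u,v):=\omega(Eu,v)$. This is a symmetric form with kernel $\ker E$.
\end{notation}

In this section we assume that $E\ne0$ and $\dim V\ge4$.

\begin{proposition}\label{p.formula}
Every $\phi\in\fa_1$ satisfies $y\in\ker E\cap\im E$, and for $u,v\in V$,
\begin{align}
E\phi_uv&=c(u)Ev+c(v)Eu-\beta(u,v)\,y,\label{eq.A}\\
\phi_{Eu}&=c(u)E,\label{eq.B}\\
\omega(E^2u,v)\,y&=c(v)E^2u-c(u)E^2v.\label{eq.C}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq.mu} and \eqref{eq.phi}, we have $\beta(\phi_uv,w)+\beta(v,\phi_uw)=2c(u)\beta(v,w)$. Add the identity with $u,v$ exchanged, subtract the one with $u,w$ exchanged, and use \eqref{eq.phi}. This yields
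\begin{equation}\label{eq.Koszul}
\begin{split}
2\beta(\phi_uv,w)={}&2c(u)\beta(v,w)+2c(v)\beta(u,w)-2c(w)\beta(u,v)\\
&+\omega(u,v)\beta(y,w)-\omega(u,w)\beta(y,v)-\omega(v,w)\beta(y,u).
\end{split}
\end{equation}
For $w\in\ker E$ it becomes
\begin{equation}\label{eq.kernel}
-2c(w)\beta(u,v)=\omega(u,w)\beta(y,v)+\omega(v,w)\beta(y,u).
\end{equation}
Some nonzero $w\in\ker E$ has $c(w)=0$. This is clear if $\dim\ker E\ge2$. If $\dim\ker E=1$, it holds because $\beta$ has rank at least three, while the right side of \eqref{eq.kernel} has rank at most two. For this $w$, equation \eqref{eq.kernel} gives $\beta(y,\cdot)=0$, that is, $Ey=0$. As $\beta\ne0$, the same equation now shows that $c$ vanishes on $\ker E$, so $y\in\im E$. The second line of \eqref{eq.Koszul} is zero, and what remains is \eqref{eq.A}.

Next, \eqref{eq.phi}, \eqref{eq.mu} and \eqref{eq.A} give
$$\phi_{Eu}v=\phi_vEu+\beta(u,v)y=E\phi_vu-c(v)Eu+\beta(u,v)y=c(u)Ev,$$
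which is \eqref{eq.B}. For \eqref{eq.C}, replace $u$ by $Eu$ in \eqref{eq.A}, and use \eqref{eq.B} and $c\circ E=0$.
\end{proof}

\begin{lemma}\label{l.second}
If $\fb=0$, then $\fa_2=0$.
\end{lemma}

\begin{proof}
Let $\psi\in\fa_2$ and $A=[\psi,T]\in\fa_0$. Then $y([\psi,u])=Au$, so $EA=0$ by Proposition \ref{p.formula}. The first identity in \eqref{eq.mu}, applied to $u$ and $Ev$, now gives $AE=\mu(A)E$. The second gives $AE=-\mu(A)E$. Hence $AE=0$, and $[\psi,Ev]\in\fb=0$ for all $v$. By the Jacobi identity and \eqref{eq.B},
$$\omega(u,Ev)A=[[\psi,u],Ev]=\omega(Au,v)E.$$
Thus $A=\lambda E$ for some $\lambda\in\C$, and $\lambda=0$ because $\omega(Eu,v)=-\omega(u,Ev)$. It follows that $[\psi,V]\subset\fb=0$, so $\psi=0$.
\end{proof}

\section{Orbits of height at least three}\label{s.three}

Let $\fl_j$ be the simple ideals of $\fg$, and let $d_j$ be the height of the component of $e$ in $\fl_j$. In this section all $d_j$ are at least three. Then $E$ has a Jordan block of size at least three and $\dim V$ is even, so Section \ref{s.prolong} applies. Put $D=\ad e$ and $B=\oplus_j\fl_j(-d_j)$. We also regard $B$ as a subspace of $V$.

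\begin{lemma}\label{l.key}
Let $\fg$ be simple and let $x\in\fz$ satisfy $(\ad x)D^2=0$. If there is $u\in\fg$ with $[x,u]=0$ and $D^3u\ne0$, then $x=0$.
\end{lemma}

\begin{proof}
The derivations $X=\ad x$ and $D$ commute. Expanding $XD^2[u,v]=0$ gives
$$[D^2u,Xv]+2[Du,XDv]=0\qquad(v\in\fg).$$
Replacing $v$ by $Dv$, we get $[D^2u,XDv]=0$. Since $XDu=0$, we may also replace $u$ by $Du$, and this gives $[D^3u,Xv]=0$. Thus $\ad(D^3u)\ad x=0$.

The pairs $([a],[b])\in\BP\fg\times\BP\fg$ with $\ad a\,\ad b=0$ form a closed $G$-stable set. If it were nonempty, it would contain a point fixed by a Borel subgroup. A highest root vector $a$ would then satisfy $(\ad a)^2=0$, which is false. Hence $x=0$.
\end{proof}

\begin{lemma}\label{l.bottom}
If $x\in\fz$ satisfies $\bar xE=0$ and $\bar xB=0$, then $\bar x=0$.
\end{lemma}

\begin{proof}
The hypotheses pass to weight components, so let $x\ne0$ have weight $k$. The operator $(\ad x)D^2$ maps $e^\perp$ into $D\fq=\C e$ and kills $f$. It is skew-symmetric of rank at most one, hence zero.

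Choose $j$ such that the component $x_j\in\fl_j$ is nonzero. For $u\in\fl_j(-d_j)$ we have $[x_j,u]\in\fq(k-d_j)$. If $k<d_j$ this space is zero, contrary to Lemma \ref{l.key} for $\fl_j$. So $k=d_j$, and we can choose $u$ with $(h,[x_j,u])=k(x_j,u)\ne0$. Then $[x_j,u]$ is an element of $\fl_j$ in $\fq\setminus\fz$, so it multiplies $e$ by a nonzero scalar. Hence $e\in\fl_j$. Thus $\fg$ is simple and $k=d$.

If $d=3$, then for reasons of weight $q_x$ can only pair $V(-3)=B$ with $V(-2)$. So $q_x=0$.

Let $d\ge4$. If $0\ne u\in B$ had $[x,u]\in\fz$, then $[x,Du]=0$ and $D^3(Du)\ne0$, contrary to Lemma \ref{l.key}. So $B$ embeds in the line $\fq/\fz$, and $\dim\fg(\pm d)=1$. Choose a Cartan subalgebra containing $h$ and positive roots for which $h$ is dominant. Then $x$ is a highest root vector and $[x,B]=\C h_\theta$, so $h_\theta\in\fq$. The eigenvalue of $h_\theta$ on $e$ is $([h_\theta,e],f)=(h_\theta,h)>0$. Therefore $e\in[x,x^\perp]$, and $\bar x=0$ by Lemma \ref{l.root}.
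\end{proof}

\begin{proposition}\label{p.three}
We have $\fa_1=\fs_1$ and $\fa_2=0$. If $\fa_1\ne0$, then $\fg$ is simple, $\ff^1=\fg(d)$, and $(d,\dim\fg(d))$ is $(3,2)$ or $(4,1)$.
\end{proposition}

\begin{proof}
We first show that $\fb=0$. Let $\phi\in\fb$ have trilinear form $C$. By \eqref{eq.B}, $\phi_vEw=\phi_{Ew}v=0$ for all $v,w$. Since $2-2d_j<-d_j$, we have $[[e,B],B]=0$, so $C(V,B,B)=0$ by \eqref{eq.q}. Thus $\phi_uB=0$ for $u\in B$, and Lemma \ref{l.bottom} gives $\phi_u=0$. For any $v\in V$ we then have $\phi_vB=0$ by symmetry, and the same lemma gives $\phi_v=0$. Hence $\fb=0$. By Lemma \ref{l.second}, $\fa_2=0$. In particular $\ff^2=0$ and $\fs_1\cong\ff^1$.

Now let $0\ne\phi\in\fa_1$, so that $y\ne0$. As $E^2\ne0$, equation \eqref{eq.C} shows that $y\in\im E^2$. Fixing $v$ with $c(v)=1$ in it, we also get $\rk E^2\le2$. If $m_n$ is the multiplicity in $\fg$ of the $\mathfrak{sl}_2$-module of highest weight $n$, then
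$$\rk E^2=\sum_{n\ge3}(n-2)m_n=\rk D^3.$$
The skew-symmetric operator $D^3$ has positive even rank on each $\fl_j$. So $\fg$ is simple, and either $d=3$ and $m_3=2$, or $d=4$, $m_4=1$ and $m_3=0$. In both cases $\ker E\cap\im E^2=V(d-2)$. The map $\phi\mapsto y$ is injective and lowers weights by two, so all of $\fa_1$ has weight $d$. Also, by \eqref{eq.B} and $c\circ E=0$, we have $\phi_v=0$ for $v\in V(d-2)$. Hence
\begin{equation}\label{eq.top}
\phi_uv=\omega(u,v)\,y\qquad(u\in V,\ v\in V(d-2)).
\end{equation}

Represent $y$ by $\tilde y=[x,f]$ with $x\in\fg(d)$, so that $[e,\tilde y]=-d\,x$. Choose $u\in V(-d)$ with $c(u)=1$. Then $\phi_u=\bar p$ for some $p\in\fq(0)$ with $[p,e]=-e$. By \eqref{eq.top}, $[p,\tilde y]+\tilde y\in\fq(d-2)\subset\fz$. It follows that $[p,[e,\tilde y]]=-2[e,\tilde y]$, that is, $[p,x]=-2x$. The element $[\bar x,\phi]\in\fa_1$ has weight $2d$, so it is zero. Therefore
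$$0=[[\bar x,\phi],u]=[\bar x,\bar p]-\phi_{\bar xu}=2\bar x-\phi_{\bar xu}.$$
Here $\bar xu\in V(0)=EV(-2)$, and $c$ vanishes on $V(-2)$. So $\phi_{\bar xu}=0$ by \eqref{eq.B}, and $x\in\ff^1$. The class of $x$ in $\fs_1$ has bracket $y$ with $T$, hence equals $\phi$. This proves $\fa_1=\fs_1$ and $\ff^1\subset\fg(d)$.

If $d=4$, equality follows since $\dim\fg(4)=1$. If $d=3$, take $0\ne u'\in V(-3)$ with $c(u')=0$. Then $\phi_{u'}$ comes from $\fz(0)$, and by \eqref{eq.top} it is a nonzero nilpotent operator on the plane $V(1)$. The semisimple $\fz(0)$-module $V(1)\cong\fg(3)$ is therefore irreducible, and $\ff^1=\fg(3)$.
\end{proof}

\section{Orbits of height two}\label{s.two}

Let $\fg$ be simple and $d=2$. Put $J=\fg(-2)$ and $R=\fg(-1)$, and define
$$a\circ b=\tfrac12[[a,e],b],\qquad\rho(a)u=[[a,e],u]\qquad(a,b\in J,\ u\in R).$$
It is classical that $J$ is a simple Jordan algebra with unit $f$, and that $\rho(f)=1$ and $\rho(a^2)=\rho(a)^2$; see \cite{Ti}, \cite{St}. The algebra $\fz(0)$ acts on $J$ by derivations, and all inner derivations arise in this way. The form $(e,\cdot)$ on $J$ is invariant under $\fz(0)$, so it is proportional to the trace. With $J_0=\ker(\tr)$, we get
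$$V(-2)=J_0,\qquad V(-1)=R,\qquad V(0)=EJ_0=\im E,$$
and $E$ is injective on $J_0$. By \eqref{eq.q},
\begin{equation}\label{eq.qJ}
\begin{aligned}
q_x(a,b)&=-2(x,a\circ b)&&\mbox{for }x\in\fg(2),\\
q_x(a,u)&=-(x,\rho(a)u)&&\mbox{for }x\in\fg(1).
\end{aligned}
\end{equation}
Each $\rho(a)$ is self-adjoint for the symplectic form $\omega|_R$, because $\omega(\rho(a)u,v)=-(a,[[e,u],[e,v]])$ is skew in $u,v$.

Assume from now on that $J$ has rank $r\ge2$. Then $\dim J_0\ge2$, so Section \ref{s.prolong} applies. We use the following standard facts \cite[Chapters II, IV, V, VIII]{FK}. A {\em frame} is a set of orthogonal primitive idempotents $p_1,\ldots,p_r$ with sum $f$.
\begin{itemize}
\item[(J1)] The elements with $r$ distinct eigenvalues form a Zariski-open set, and each of them lies in the span of a frame.
\item[(J2)] Given a frame and $i\ne j$, put $a_{ij}=p_i-p_j$. There is $w_{ij}\in J_0$ with $w_{ij}^2=a_{ij}^2=p_i+p_j$ and $a_{ij}\circ w_{ij}=0$.
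\item[(J3)] The form $\tr(a\circ(b\circ b'))$ is symmetric and invariant under derivations. If $r=2$, then $J_0\circ J_0=\C f$. If $r\ge3$, then $J_0$ is irreducible under the derivations.
\end{itemize}
Let $\Theta(a)=\tr(a^3)$ for $a\in J_0$. We view it as a cubic on $V$ through the projection to $V(-2)$. It is zero for $r=2$. For $r\ge3$ it is nonzero and irreducible, since a linear factor would span a line in $J_0^*$ invariant under the derivations.

\begin{lemma}\label{l.cubic}
We have $\fb=\C\Theta$.
\end{lemma}

\begin{proof}
Since $\fg(2)=J^*$, equation \eqref{eq.qJ} and (J3) show that $\Theta\in\fb$. Conversely, let $\phi\in\fb$ have trilinear form $C$. By \eqref{eq.B}, $C$ descends to $V/\im E=J_0\oplus R$. Taking weight components, we may assume that $C$ has one of the four types below.

We make two observations first. If $x\in\fz(0)$ and $\bar x$ kills $V(0)$, then $x$ kills $J_0$ and $f$, so it commutes with $\rho(J)$. Next, (J2) gives
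$$[\rho(a_{ij}),\rho(w_{ij})]^2=-4\rho(p_i+p_j).$$
Summing over $i<j$, we see that the images of the commutators $[\rho(a),\rho(b)]$ with $a,b\in J_0$ span $R$, and that their kernels have zero intersection.

\smallskip
{\em Type $(R,R,R)$.} For $u\in R$, the operator $\phi_u$ has weight zero and so commutes with $\rho(J)$. Hence $\rho(a)$ can be moved from any argument of $C$ to any other. This gives
$$C(\rho(a)\rho(b)u,v,w)=C(u,\rho(a)v,\rho(b)w)=C(\rho(b)\rho(a)u,v,w),$$
and therefore $C=0$.

\smallskip
{\em Type $(J_0,R,R)$.} By \eqref{eq.qJ}, $C(u,a,v)=\omega(Pu,\rho(a)v)$ for an endomorphism $P$ of $R$. So $\phi_a=\rho(a)P$ on $R$ for $a\in J_0$, and this operator commutes with $\rho(J)$. For general $a\in J_0$ the operator $\rho(a)$ is invertible, so $P$ commutes with $\rho(a)$. By continuity this holds for all $a\in J_0$. Then $[\rho(a),\rho(b)]P=[\phi_a,\rho(b)]=0$, whence $P=0$.

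\smallskip
{\em Type $(J_0,J_0,R)$.} By \eqref{eq.qJ}, $C(a,b,u)=\omega(Pa,\rho(b)u)$ for a linear map $P:J_0\to R$, and this vanishes whenever $a\circ b=0$. Fix a frame. Then $\rho(w_{ij})Pa_{ij}=0$, so $\rho(p_i+p_j)Pa_{ij}=0$. The $\rho(p_k)$ are complementary projections, so $\rho(p_i)$ and $\rho(p_j)$ both kill $Pa_{ij}$. For $k\ne i,j$, the relation $a_{ij}=a_{ik}+a_{kj}$ shows that $\rho(p_k)$ kills it too. Thus $Pa_{ij}=0$, and $P=0$ by (J1).

\smallskip
{\em Type $(J_0,J_0,J_0)$.} By \eqref{eq.qJ}, $C(a,b,b')$ is a linear function of $b\circ b'$ for fixed $a$. Fix a frame. On the traceless part of its span we can write
$$C(a,b,b')=\sum_i\ell_i(a)\,b_ib'_i,\qquad b=\sum_ib_ip_i,\quad b'=\sum_ib'_ip_i,$$
with linear forms $\ell_i$. Put $t_{ij}=\ell_i(a_{ij})$. By (J2),
$$t_{ij}-t_{ji}=C(a_{ij},a_{ij},a_{ij})=C(a_{ij},w_{ij},w_{ij})=C(w_{ij},a_{ij},w_{ij})=0.$$
For distinct $i,j,k$ we have $C(a_{ij},a_{jk},a_{ki})=-\ell_k(a_{ij})=t_{ki}-t_{kj}$. The left side is unchanged by cyclic permutations of $i,j,k$, while the three values of the right side add up to zero. So $t_{ki}=t_{kj}$, and all $t_{ij}$ have a common value $t$. Then $\ell_i(b)=tb_i$, and $C(b,b,b)=t\,\Theta(b)$ on this subspace.

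If $r=2$, we conclude from (J1) that $C=0$. If $r\ge3$, the irreducible hypersurface $\{\Theta=0\}$ contains $\sum_i(2i-r-1)p_i$, so its general point lies in the span of a frame. The cubic $C(b,b,b)$ vanishes at such a point. Hence it is a multiple of $\Theta$.
\end{proof}

\begin{proposition}\label{p.two}
We have $\fa_2=0$. If $r=2$, then $\fa_1=\fs_1$ and $\ff^1=\fg(2)\cap f^\perp$. If $r\ge3$, then $\fa_1=\C\Theta$ and $\fs_1=0$.
\end{proposition}

\begin{proof}
Let $r=2$. Then $\fb=0$, so $\fa_2=0$, and $\phi\mapsto y$ embeds $\fa_1$ in $\im E=V(0)$. By \eqref{eq.qJ} and (J3), every $x\in\fg(2)\cap f^\perp$ lies in $\ff^1$. The classes of the corresponding elements $[x,f]$ fill $V(0)$. This proves the assertions for $r=2$.

Let $r\ge3$, and suppose that some $\phi\in\fa_1$ has $y\ne0$. Then $y=Ea_0$ with $0\ne a_0\in J_0$, and we may assume that $\phi$ has weight two. Note that $c=\beta(a_0,\cdot)$ is nonzero on $J_0$. For $a\in J_0$, the operator $\phi_a+\frac12c(a)\bar h$ comes from $\fz(0)$. By \eqref{eq.A}, it acts on $J_0$ as
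$$b\longmapsto\beta(a_0,b)\,a-\beta(a,b)\,a_0.$$
Being a derivation, it annihilates $\Theta$. Evaluating this condition at $b=a$, we obtain
$$3\beta(a_0,a)\,\Theta(a)=\beta(a,a)\,(\partial_{a_0}\Theta)(a).$$
So the irreducible cubic $\Theta$ divides a nonzero product of two quadrics, which is absurd. Hence $\fa_1=\fb=\C\Theta$. This line has weight four, which does not occur in $\fg$, so $\fs_1=0$.

Finally, let $\psi\in\fa_2$. Since $[\psi,T]u=y([\psi,u])=0$ for all $u$, we have $[\psi,T]=0$. The Hamiltonian of $\psi$ is thus a quartic on $V$ whose first derivatives are all multiples of $\Theta$. If it were nonzero, it would be a fourth power of a linear form, and $\Theta$ would be a cube. So $\psi=0$.
\end{proof}

\section{Contact fundamental forms of nilpotent orbits}\label{s.proofs}

\begin{proof}[Proof of Theorem \ref{t.main}]
The strict prolongation property means $\fs=\fa$. Proposition \ref{p.three} covers height at least three. Proposition \ref{p.two} covers height two and rank at least two. The minimal orbit is covered by Theorem \ref{t.FH}, or by Proposition \ref{p.closed} below. For the minimal symplectic orbit, $S_z^2=U_2(\fn)^*$ by \cite[Remark 6.11]{FH}, and so $\tS_z=U(\fn)^*$.
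\end{proof}

\begin{proof}[Proof of Theorem \ref{t.forms}]
By Propositions \ref{p.three} and \ref{p.two}, we have $S_z^k=0$ for $k\ge4$ and $S_z^3\cong\ff^1$, with the stated dimensions. If $z$ lies on an embedded contact hyperplane, then $\ff^1\ne0$ by Lemma \ref{l.root}.

Conversely, assume $\ff^1\ne0$. We claim that $\ff^1$ contains an element $x$ of the minimal orbit. For $d\ge3$ this is clear, since $\ff^1=\fg(d)$ contains a highest root vector. For $d=2$, the $\fg(0)$-module $\fg(2)$ is irreducible of dimension at least three. Its highest weight orbit is a projective subvariety of the adjoint variety of positive dimension, so it meets the hyperplane $\BP\ff^1$.

As $\sO$ is not minimal, $x\notin\C e$, and some $u\in e^\perp$ has $(x,u)\ne0$. Then $[x,u]\in\fq$, and $[x,u]\notin\fz$ because $(h,[x,u])=d\,(x,u)\ne0$. So $e$ is a multiple of $[[x,u],e]=[x,[u,e]]$. Since $[u,e]\in x^\perp$, we get $e\in[x,x^\perp]$.
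\end{proof}

\begin{proof}[Proof of Theorem \ref{t.jets}]
We may assume that the open set contains $z$. Let $W\cong\fg$ be the space of linear forms, and let $W'\supset W$ be the space of all sections on the open set that satisfy the hypothesis. The contact $2$-jets of linear forms make up a $G$-invariant subbundle of the jet bundle, so $W'$ is a $\fg$-module.

Let $S'\subset U(\fn)^*$ be spanned by the lowest-degree terms at $z$ of the elements of $W'$. It agrees with $S_z$ in degrees at most two. When sections are viewed as contact vector fields, $\fg$ acts by the Lie bracket. As $\fc_-\subset\fs$, taking leading terms gives $[\fc_-,\kappa(S')]\subset\kappa(S')$. Hence $S'\subset\tS_z$, and Theorem \ref{t.main} gives
$$\dim W'=\dim S'\le\dim W+1.$$
By complete reducibility, $W'$ is the sum of $W$ and a trivial module. A $\fg$-invariant section vanishes at every point, because the isotropy algebra acts nontrivially on the fiber of $\sL$. Thus $W'=W$.
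\end{proof}

\begin{proof}[Proof of Theorem \ref{t.semisimple}]
If all components have height at least three, apply Proposition \ref{p.three}. Suppose that the component in a simple ideal $\fl$ has height two, and let $J=\fl(-2)$ be its Jordan algebra, of any rank. Since $e$ has a nonzero component outside $\fl$, the projection
$$\pi:V\longrightarrow V(-2)=\fg(-2)\cap e^\perp\longrightarrow J$$
is surjective. For $x\in\fl(2)\subset\fz$ we have $q_x(u,v)=-2(x,\pi u\circ\pi v)$. So $\tr((\pi u)^3)$ is a nonzero element of $\fb$, of weight four. If it belonged to $\fs_1$, it would be the class of some $x\in\fz(4)$ with $[x,f]\in\fq(2)\subset\fz$. But then $-4x=[e,[x,f]]=0$. Hence $\fa_1\ne\fs_1$.
\end{proof}

\section{Closed orbits}\label{s.closed}

Adjoint varieties also belong to the family of closed orbits in irreducible representations. For completeness we record the answer for this family. It restates the classical presentation of an irreducible module, or equivalently the degree one case of Kostant's theorem \cite{Kos}. See \cite{Ne} and \cite{DMM} for uses of that theorem with weighted jets.

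Let $\fg$ be semisimple, and let $v$ be a highest weight vector in the irreducible module $V_\lambda$, where $\lambda=\sum_i\lambda_i\varpi_i\ne0$. Grade $\fg$ by giving the simple root $\alpha_i$ degree one if $\lambda_i>0$ and degree zero otherwise. Then $\fp=\fg_{\ge0}$ is the stabilizer of $[v]$. Put $\fn_j=\fg_{-j}$ and $\fn=\oplus_{j>0}\fn_j$. The functions $n\mapsto\ell(nv)$ on $\exp\fn$, for $\ell\in V_\lambda^*$, form a graded subspace $S\subset U(\fn)^*$. This is the ordinary system of fundamental forms of the closed orbit when $\fn$ is abelian. For the adjoint representation of a simple $\fg\neq\mathfrak{sl}_2$, it is the system of Definition \ref{d.CF}.

\begin{proposition}\label{p.closed}
For $k\ge1$, the equality
$$S^{k+1}=\{F\in U_{k+1}(\fn)^*\mid\sX_wF\in S\mbox{ for all }w\in\fn\}$$
holds if and only if $k$ is not one of the $\lambda_i$. In particular, it holds for all $k\ge2$ if and only if all $\lambda_i\le1$.
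\end{proposition}

\begin{proof}
The space $S$ is the orthogonal of the graded left ideal $\sI\subset U(\fn)$ annihilating $v$. The operator $\sX_w$ is the transpose of left multiplication by $w$. So the equality says that $\sI/\fn\sI$ vanishes in degree $k+1$.

Identify $U(\fn)$ with $U(\fg)\otimes_{U(\fp)}\C v$, and let $f_i$ be a root vector for $-\alpha_i$. By \cite[Theorem 21.4]{Hu}, the $\fg$-module $\sI$ is generated by the highest weight vectors $f_i^{\lambda_i+1}$ with $\lambda_i>0$. Thus $\sI=\sum_iU(\fn)U(\fg_0)f_i^{\lambda_i+1}$. Since $\fg_0$ preserves degrees, $\sI/\fn\sI$ lives in the degrees $\lambda_i+1$. Conversely, the part of $\fn\sI$ of weight $-(\lambda_i+1)\alpha_i$ in $U(\fn)$ is $f_i(\sI\cap\C f_i^{\lambda_i})=0$. So $f_i^{\lambda_i+1}\notin\fn\sI$.
\end{proof}

The highest root of a simple Lie algebra has a coefficient $\lambda_i>1$ only in the symplectic case, where it equals $2\varpi_1$. This recovers Theorem \ref{t.FH}.

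\begin{thebibliography}{DMM}

\bibitem[Be]{Be} A. Beauville, Fano contact manifolds and nilpotent orbits, Comment. Math. Helv. 73 (1998), 566--583.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DMM]{DMM} B. Doubrov, Y. Machida and T. Morimoto, Extrinsic geometry and linear differential equations, SIGMA 17 (2021), 061.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, {\em Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FH]{FH} B. Fu and J.-M. Hwang, Contact fundamental forms and adjoint varieties, arXiv:2609.02105.

\bibitem[Hu]{Hu} J. E. Humphreys, {\em Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[HT]{HT} J.-M. Hwang and D. The, Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures, arXiv:2408.11459.

\bibitem[Ko]{Ko} S. Kobayashi, {\em Transformation groups in differential geometry}, Springer, 1972.

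\bibitem[Kos]{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.

\bibitem[Kw]{Kw} M. Kwon, Legendrian families of lines on nilpotent orbit closures, arXiv:2609.05003.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, On the projective geometry of rational homogeneous varieties, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[Ne]{Ne} K. Neusser, Prolongation on regular infinitesimal flag manifolds, arXiv:1012.1686.

\bibitem[Pa]{Pa} D. Panyushev, On spherical nilpotent orbits and beyond, Ann. Inst. Fourier 49 (1999), 1453--1476.

\bibitem[St]{St} R. O. Stasenko, Short $SL_2$-structures on simple Lie algebras, arXiv:2206.13735.

\bibitem[Ti]{Ti} J. Tits, Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan, Indag. Math. 24 (1962), 530--535.

\bibitem[Ya]{Ya} K. Yamaguchi, Differential systems associated with simple graded Lie algebras, Adv. Stud. Pure Math. 22 (1993), 413--494.

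\end{thebibliography}

\end{document}
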